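\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Roman{introthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\msh}{\operatorname{\mu sh}}
\newcommand{\mhom}{\operatorname{\mu hom}}
\newcommand{\ms}{\operatorname{ss}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cone}{\operatorname{Cone}}
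\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}

\title{Composition of microsheaves by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Nadler and Shende showed that microsheaf quantization of exact
Lagrangians is compatible with composition of correspondences. We give a
short proof, without nearby cycles. Composition is defined as a left
adjoint. It exists because the diagonal is a direct summand of a finite
extension of microsheaves with small support, and it commutes with
quantization by a Morse lemma on the real line.

We also show that the original statement needs a condition at infinity.
The one we supply is automatic for embedded compositions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sheaf on a product of manifolds is an integral kernel, and its
microsupport is a correspondence between cotangent bundles. Kashiwara and
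Schapira related the composition of kernels to the composition of these
correspondences \cite{KS}. Tamarkin's extra variable brought nonconic
Lagrangians into the theory \cite{T}, and Guillermou attached sheaves to
exact Lagrangians \cite{G}. Shende and Nadler--Shende then passed from
cotangent bundles to Weinstein manifolds \cite{S,NS}. In that setting, Li,
Nadler and Shende constructed a composition of microsheaf kernels and
proved that quantization respects it \cite[Theorem I]{LNS}. Their theory
has since been used in \cite{GKLW}.

The proof in \cite{LNS}, which is the only one we know, takes the
following route. Each microsheaf is replaced by a sheaf, its double, on a
manifold of large dimension. Quantization is expressed as a nearby cycle.
Nearby cycles are then moved past composition by a gappedness criterion in
families. The aim of this note is to prove the theorem without these three
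steps.

\vspace{2mm}

We first recall the objects involved. Let $W$ be the completion of a
Liouville domain, equipped with Maslov data, and let $\fc_W$ be its core.
For closed $\Lambda\subset\partial W$, put
$\fc_{W,\Lambda}=\fc_W\cup\Cone(\Lambda)$. Let $L\subset W\times\R$ be a
closed subset on which the second coordinate $t$ is bounded, and let
$\partial L\subset\partial W$ be its set of limit points at infinity. We
call $L$ \emph{eventually conic} if its projection to $W$ agrees with
$\Cone(\partial L)$ outside a compact set.

Write $(t,\tau)$ for the coordinates on $T^*\R$. The locus $\tau>0$ in
$W\times T^*\R$ is the symplectization of $W\times\R$, so it contains
$\Cone(L)$. A \emph{quantization} of $L$ is a microsheaf on
$W\times T^*\R$ which vanishes for $t\ll0$ and is supported in
$(\fc_{W,\partial L}\times0_\R)\cup\Cone(L)$. Quantizations form a
category $\cQ(L)$, written $\Gamma(\msh_{\fc_W^L})$ in \cite{LNS}.
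Restriction to $\tau>0$ and to $t\gg0$ gives functors
\[
\Gamma(\msh_L)\longleftarrow\cQ(L)\longrightarrow
\Gamma(\msh_{\fc_{W,\partial L}}),
\]
which we denote by $F\mapsto F^+$ and $F\mapsto F^\infty$.

Given $L_{12}\subset W_1^-\times W_2\times\R$ and
$L_{23}\subset W_2^-\times W_3\times\R$, let $L_{13}$ be the closure of
\[
\{(x_1,x_3,t_{12}+t_{23})\mid (x_1,x_2,t_{12})\in L_{12},\
(x_2,x_3,t_{23})\in L_{23}\}.
\]
The composition is \emph{embedded} if $L_{12}\times_{W_2}L_{23}$ maps to
$W_1^-\times W_3\times\R$ by a closed embedding. Put
\begin{equation}\label{eq:cores}
\fc_{12}=\fc_{W_1^-\times W_2,\partial L_{12}},\quad
\fc_{23}=\fc_{W_2^-\times W_3,\partial L_{23}},\quad
\fc_{13}=\fc_{W_1^-\times W_3,\partial L_{13}}\cup
\overline{\fc_{23}\circ\fc_{12}}.
\end{equation}

\begin{introthm}[Section \ref{sec:proof}]\label{thm:main}
Let $L_{12}$ and $L_{23}$ be eventually conic. Suppose that $\fc_{12}$ and
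$\fc_{23}$ have no short chords at infinity (Definition \ref{def:chords}).
This is automatic if $L_{12}\times_{W_2}L_{23}$ is proper over
$W_1\times W_3$, and in particular if the composition is embedded. Then
there are associative composition functors and a commutative diagram
\[
\begin{tikzcd}
\Gamma(\msh_{L_{12}})\times\Gamma(\msh_{L_{23}})\ar[r,"\circ"]
 &\Gamma(\msh_{L_{13}})\\
\cQ(L_{12})\times\cQ(L_{23})\ar[r,"\circ"]\ar[u]\ar[d]
 &\cQ(L_{13})\ar[u]\ar[d]\\
\Gamma(\msh_{\fc_{12}})\times\Gamma(\msh_{\fc_{23}})\ar[r,"\circ"]
 &\Gamma(\msh_{\fc_{13}}).
\end{tikzcd}
\]
Moreover:
\begin{enumerate}
\item If the supports are sufficiently Legendrian, so that the categories
are presentable, then $\times$ can be replaced by $\otimes$.
\item If $L_{12}$ and $L_{23}$ are smooth Legendrians with transverse and
embedded composition, the top arrow is the pullback of twisted local
systems along $L_{13}\hookrightarrow L_{12}\times L_{23}$.
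\item Given stops $\Lambda_i\subset\partial W_i$, one may add the products
$\fc_{W_i,\Lambda_i}\times\fc_{W_j,\Lambda_j}$ to the $\fc_{ij}$ in Formula
\eqref{eq:cores}. For this we ask that $L_{12}$ and $L_{23}$ avoid these
products at infinity, and that the Reeb flow displace $\Lambda_2$ from
itself for all small nonzero times.
\end{enumerate}
\end{introthm}

The $W_i$ need not be Weinstein, and Legendrian hypotheses enter only in
(1) and (2). The transversality in (2) is that of
\cite[Theorem 10.2.1]{LNS}. The displacement in (3) is how we read the
self-displaceability in the term `sufficiently Lagrangian'; compare
\cite[Section 5.2]{LNS}.

The statement corrects that of \cite{LNS} in two places. First, no
condition at infinity is stated there. Without one the assertion is false,
already for cotangent bundles and subanalytic Legendrians
(Example \ref{ex:tangent}). Our condition serves only to make the
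composites exist: whenever they exist, the diagram commutes
(Theorem \ref{thm:squares}). Second, the bottom target in \cite{LNS} omits
the term $\fc_{23}\circ\fc_{12}$. When this term lies in
$\fc_{W_1^-\times W_3,\partial L_{13}}$, the two diagrams have the same
entries. In general it cannot be omitted (Example \ref{ex:product}),
although objects coming from the middle row always land in the smaller
category.

\vspace{2mm}

The proof has three steps.

\emph{Definition.} Let $\delta$ be a rank one microsheaf on the diagonal of
$W_2$. Roughly, we define composition by
\[
\Hom(F_{23}\circ F_{12},E)=\Hom(F_{12}\boxtimes F_{23},E\boxtimes\delta).
\]
This condition is local and involves no embedding. Associativity and the
upper square follow formally from it.

\emph{Existence.} For sheaves, the left adjoint is a direct image. A
microsheaf is a sheaf only locally, so we cut $\delta$ into small pieces.
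In a tubular neighborhood, $\delta$ is $1_{\{v\ge0\}}$ up to a twist. Where
$f>0$, this is microlocally a direct summand of $1_{\{0\le v<f\}}$. If $f$
is a sum of small bump functions, the latter is filtered by sheaves with
small microsupport.

\emph{The lower square.} In the middle row we also integrate along the
line $t_{12}+t_{23}=t$. For large $t$, at each point of this line one of
the two factors is constant. So all the microsupport points toward the
midpoint, and the integral equals the value there. That value is
$F_{12}^\infty\boxtimes F_{23}^\infty$.

\vspace{2mm}

Several ingredients are borrowed. The presentation of kernels in Section
\ref{sec:kernels} is the `Reeb extension' of \cite[Section 9]{LNS}. The
sheaf $1_{\{0\le v<f\}}$ is the simplest instance of Guillermou's doubling
\cite{G,NS,KL}; we double the diagonal where \cite{LNS} doubles the
kernels. Its graded pieces resemble the lenses of Guillermou and Viterbo
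\cite{GV}. Lemma \ref{lem:vanish} is a variant of Tamarkin's orthogonality
\cite{T}; compare \cite[Appendix C]{LNS}. Microlocal composition was defined
earlier for germs \cite[Section 7.3]{KS} and for ind-sheaves \cite{KSIW}.

Our functors agree with the usual composition of sheaf kernels
(Proposition \ref{prop:sheaves}). We do not compare them with the doubled
construction in general, and we do not treat the stop removal theorem
\cite[Theorem II]{LNS}.

\subsection*{Conventions}
Coefficients lie in a compactly generated symmetric monoidal stable
$\infty$-category $\cC$. As in \cite{NS,LNS}, we use the results of
\cite{KS} with these coefficients; see \cite{RS}. We write $\ms$ for the
microsupport of a sheaf, $\supp$ for the support of a microsheaf, and
$\omega_N$ for the dualizing sheaf. The subscript in
$T^*_{>0}(M\times\R)$ means that the last covector coordinate is positive.

\section{Recollections on microsheaves and
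\texorpdfstring{$\mhom$}{muhom}}

\subsection{Microsheaves}
By a \emph{cone} we mean the symplectization of a co-oriented contact
manifold with Maslov data. The product of a cone with another cone, or with
$T^*\R^k$, is a cone. We use three features of the construction in
\cite{S,NS}.

\smallskip\noindent
\textbf{(M1) Charts} \cite[Theorem 1.1 and Section 11]{NS}. A cone carries
a conic sheaf $\msh$ of stable $\cC$-linear categories, natural for open
embeddings which respect Maslov data. On an open cone in $T^*M$, with the
fiber polarization, it is the sheafification of
$\Omega\mapsto\Sh(M)/\Sh_{T^*M\setminus\Omega}(M)$, and its Hom sheaf is
$\mhom$. For a closed conic Lagrangian submanifold $B$, the sheaf $\msh_B$
is a twisted form of local systems on $B$. A rank one object of $\msh_B$
amounts to an identification of the Maslov data near $B$ with those of the
fiber polarization of a tubular neighborhood.

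\smallskip\noindent
\textbf{(M2) Products.} There is an associative and symmetric external
product $\boxtimes$, which in a product of charts is that of sheaves. A
factor may also be a sheaf on $\R^k$. For polarized cones, one takes the
product of the embeddings which define $\msh$ and uses
$\ms(F\boxtimes G)\subset\ms(F)\times\ms(G)$. For general Maslov data,
$\msh$ is obtained from the polarized case by descent along the symmetric
monoidal map $U/O\to BPic(\cC)$ \cite[Section 11]{NS}. Here $U/O$ acts on
polarizations by direct sum, and so on microsheaves by external product.
Thus $\boxtimes$ is equivariant in each variable and descends.

\smallskip\noindent
\textbf{(M3) Stabilization} \cite[Proposition 6.6.2]{KS},
\cite[Lemma 6.3]{NS}. For an open interval $J$, the functor
$E\mapsto E\boxtimes1_J$ is an equivalence from microsheaves on $X$ to
microsheaves on $X\times T^*J$ supported in $X\times0_J$.

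\subsection{Two results of Kashiwara and Schapira}
Let $f:N\to M$ be a submersion. Regard $N\times_MT^*M$ as a subset of
$T^*N$, with projection $f_\pi$ to $T^*M$. If $G\in\Sh(N)$ has support
proper over $M$, and $E\in\Sh(M)$, then adjunction gives isomorphisms
\cite[Propositions 4.4.5 and 4.4.6]{KS}
\begin{equation}\label{eq:adj}
\mhom(f_!G,E)\simeq f_{\pi*}\mhom(G,f^!E),\qquad
\mhom(E,f_*G)\simeq f_{\pi*}\mhom(f^*E,G).
\end{equation}

The second result is \cite[Corollary 6.4.3]{KS}: the microsupport of
$\mhom(A,A')$ lies in the normal cone $C(\ms A',\ms A)$. This cone consists
of the limits of positive multiples of differences $p'-p$, with
$p\in\ms A$ and $p'\in\ms A'$ tending to a common point. Vectors are
identified with covectors by the symplectic form.

\begin{lemma}\label{lem:vanish}
Let $A,A'$ be microsheaves on $X\times T^*(-\infty,0)$, and write
$(s,\sigma)$ for the last two coordinates. Suppose that
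$\supp A\subset\{\sigma\ge0\}$, that $\supp A'\subset\{\sigma=0\}$, and
that $A$ vanishes for $s\ll0$, locally on $X$. Then $\Hom(A,A')=0$.
\end{lemma}

\begin{proof}
The normal cone lies in $\{d\sigma\le0\}$. Hence every covector in the
microsupport of $\mhom(A,A')$ is nonpositive on $\partial_s$. (The sign can
be read from $\mhom(1_{[a,0)},1)=1_{(a,0)}$.) By the cut-off lemma
\cite[Proposition 5.2.3]{KS}, for open $U\subset X$ the sections of
$\mhom(A,A')$ over $U\times T^*(-\infty,a)$ do not depend on $a\le0$. They
vanish for small $U$ and $a\ll0$. So the direct image of $\mhom(A,A')$ on
$X$ is zero.
\end{proof}

\section{Reduction of microsheaves}

\subsection{Definition and formal properties}
Let $Y$ be a cone, and let $P$ be a cone or $T^*\R$. Let $D$ be a
microsheaf on $P$, and let $H$ be a microsheaf defined near
$Y\times\supp D$ in $Y\times P$. We write $q$ for projections to $Y$. For a
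microsheaf $E$ on an open conic subset of $Y$, put
\[
\langle H,D\rangle(E)=q_*\mhom(H,E\boxtimes D).
\]

\begin{definition}
Let $I$ be a microsheaf on $Y$. A morphism $\eta:H\to I\boxtimes D$ is
\emph{universal} if it induces an isomorphism
$\mhom(I,E)\to\langle H,D\rangle(E)$ for every such $E$. It is a
\emph{reduction} if $K\boxtimes\eta$ is universal whenever $K$ is a
microsheaf on a cone or a sheaf on $\R^k$, $k\ge0$. We then write $I=H/D$.
\end{definition}

Where it exists, $H/D$ is unique up to contractible choice. It is covariant
in $H$, contravariant in $D$, and exact in both.

\begin{lemma}\label{lem:formal}
Put $Z=\supp H\cap(Y\times\supp D)$.
\begin{enumerate}
\item The existence and the formation of $H/D$ are local on $Y$, and depend
only on $H$ and $D$ near $Z$. The support of $H/D$ lies in
$\overline{q(Z)}$.
\item If $H/D$ exists, then $(K\boxtimes H)/D=K\boxtimes(H/D)$.
\item Let $H$ live on $Y\times P\times P'$. If $H/D'$ exists near
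$Y\times\supp D$, then $H/(D\boxtimes D')=(H/D')/D$, and either side exists
if the other does.
\item For fixed $H$, the $D$ for which $H/D$ exists are closed under
shifts, fibers, extensions and direct summands.
\end{enumerate}
\end{lemma}

\begin{proof}
Local reductions glue by uniqueness, and $\mhom(H,E\boxtimes D)$ is
supported in $Z$. This gives (1). Part (2) is built into the definition.
For (3), apply the universal property of $H/D'$ to $E\boxtimes D$.

For (4), the functor $\langle H,D\rangle$ is exact in $D$, and
corepresentable functors are closed under shifts and fibers. Locally on $Y$
they are also closed under summands. Indeed, near any point, a homotopy
idempotent of a microsheaf comes from one in some
$\Sh(M)/\Sh_{T^*M\setminus\Omega}(M)$. That category has countable sums, so
the idempotent splits \cite[Proposition 3.2]{BN}. Thus universal morphisms
exist for all the $D$ in question. The map
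$\mhom(K\boxtimes I,E)\to\langle K\boxtimes H,D\rangle(E)$ is a natural
transformation between exact functors of $D$, so it remains invertible
under the same operations.
\end{proof}

\subsection{A Morse lemma on the line}

\begin{proposition}\label{prop:line}
Let $H$ be a microsheaf on $Y\times T^*\R$ which, locally on $Y$, vanishes
for $|s|\gg0$. Suppose that on its support $\sigma\ge0$ in a neighborhood
of $\{s\le0\}$, and $\sigma\le0$ in a neighborhood of $\{s\ge0\}$. Using
\textup{(M3)}, write $H=H'\boxtimes1$ near $s=0$. Then $H/\omega_\R=H'$.
\end{proposition}

\begin{proof}
Put $\cA=\mhom(H,E\boxtimes\omega_\R)$. By Lemma \ref{lem:vanish} and its
mirror image, the restrictions of $\cA$ to $s<0$ and to $s>0$ have zero
direct image on $Y$. So $q_*\cA=q_*\Gamma_{\{s=0\}}\cA$. Near $s=0$ we have
$\cA=\mhom(H',E)\boxtimes\omega_\R$, by (M3). Hence $q_*\cA=\mhom(H',E)$.

The resulting universal morphism is $\mathrm{id}_{H'}\boxtimes\theta$,
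where $\theta:1_\R\to\omega_\R$ is the class of the point $0$. The same
argument applies to $K\boxtimes H$, so this morphism is a reduction.
\end{proof}

\subsection{Existence}
For the rest of this section, $P$ is a cone, $B\subset P$ is a closed conic
Lagrangian submanifold, and $D\in\Gamma(\msh_B)$ has rank one. We assume
that
\begin{equation}\label{eq:balanced}
\supp H\subset\{h_Y=h_P\}
\end{equation}
for smooth positive functions $h_Y$ on $Y$ and $h_P$ on $P$, homogeneous of
degree one.

These functions determine contact forms. Put $N=B/\R_{>0}$. We may work
near a point of $Y$ and near $B$. The Darboux and Legendrian neighborhood
theorems for contact forms then give charts
\[
Y\subset T^*_{>0}(M\times\R_u),\qquad P\subset T^*_{>0}(N\times\R_v),
\]
in which $h_Y$ and $h_P$ are the covector coordinates dual to $u$ and $v$.
For a smooth function $f$ on $N$, put
\[
D_f=\omega_N\otimes1_{\{v\ge f\}},
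\]
and let $B_f$ be the positive conormal of the graph of $f$. Using (M1), we
arrange that $B=B_0$ and $D=D_0$. For $f\le g$ there is a restriction map
$D_f\to D_g$, which is invertible away from $\supp(g-f)$.

Consider the submersions
\[
M\times\R\times N\times\R\xrightarrow{\ a\ }M\times N\times\R
\xrightarrow{\ p_f\ }M\times\R
\]
given by $a(x,u,y,v)=(x,y,u+v)$ and $p_f(x,y,w)=(x,w-f(y))$.

\begin{lemma}\label{lem:sheafcase}
Let $G\in\Sh(M\times N\times\R)$ be supported over a compact subset of $N$.
Then, with $P=T^*_{>0}(N\times\R)$, we have $(a^*G)/D_f=p_{f!}G$.
\end{lemma}

\begin{proof}
As a microsheaf on $P$, the object $D_f$ is the dualizing sheaf
$\omega_\Gamma$ of the graph $\Gamma$ of $f$. The map $a$ restricts to a
diffeomorphism on $M\times\R\times\Gamma$, and
$a_*(E\boxtimes\omega_\Gamma)=p_f^!E$ for every sheaf $E$. The unit
$G\to p_f^!p_{f!}G$ therefore gives
$\eta:a^*G\to p_{f!}G\boxtimes\omega_\Gamma$.

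Universality can be checked locally, where $E$ is a sheaf. Since $h_P=h_Y$
on $\ms(a^*G)$, only points of $P$ contribute over $Y$. Now Formula
\eqref{eq:adj} gives
\[
\mhom(p_{f!}G,E)\simeq(p_f)_{\pi*}\mhom(G,p_f^!E)\simeq
q_*\mhom(a^*G,E\boxtimes\omega_\Gamma).
\]
For $K\boxtimes\eta$, represent $K$ locally by a sheaf and replace $G$ by
$K\boxtimes G$.
\end{proof}

\begin{theorem}\label{thm:exist}
If $\supp H\cap(Y\times B)$ is proper over $Y$, then $H/D$ exists.
\end{theorem}

\begin{proof}
Fix a point of $Y$; we shrink $Y$ around its ray as needed. By properness,
the intersection lies over a compact subset $C\subset N$.

By Formula \eqref{eq:balanced} and (M3), the microsheaf $H$ is locally of
the form $a^*G$, and we may cut $G$ off to have compact support. Both
objects vanish off $\{h_Y=h_P\}$, so a local isomorphism extends to a
product of conic neighborhoods. We thus find open conic sets
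$V_1,\dots,V_m\subset P$, covering the part of $B$ over $C$, and compactly
supported sheaves $G_k$ such that $H\simeq a^*G_k$ on $Y\times V_k$.

Choose smooth functions $\chi_k\ge0$, with compact support in
$(V_k\cap B)/\R_{>0}$, whose sum is positive on $C$. Put
\[
f_k=\epsilon(\chi_1+\dots+\chi_k),\qquad
Q_k=\fib(D_{f_{k-1}}\to D_{f_k}).
\]
The microsheaf $Q_k$ is supported in the part of $B_{f_{k-1}}\cup B_{f_k}$
over $\supp\chi_k$. For small $\epsilon>0$ this lies in $V_k$. Hence
$H/Q_k=(a^*G_k)/Q_k$, which exists by Lemmas \ref{lem:sheafcase} and
\ref{lem:formal}(4). The object $Q=\fib(D_0\to D_{f_m})$ is an iterated
extension of the $Q_k$, so $H/Q$ exists.

Over the zero set of $f_m\ge0$, both $B_0$ and $B_{f_m}$ coincide with $B$,
and this zero set misses $C$. So both $H/Q$ and $H/D$ may be computed over
$\{f_m>0\}$. There $B_0$ and $B_{f_m}$ are disjoint, and therefore
$Q=D\oplus D_{f_m}[-1]$ as microsheaves. By Lemma \ref{lem:formal}(4),
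$H/D$ exists.
\end{proof}

\begin{proposition}\label{prop:transverse}
Let $A\subset\{h_Y=h_P\}$ be a closed conic Lagrangian submanifold of
$Y\times P$, transverse to $Y\times B$. Suppose that $q$ is a closed
embedding on $Z=A\cap(Y\times B)$. Then reduction of objects of $\msh_A$ is
restriction to $Z$, followed by an equivalence
$\msh_A|_Z\simeq\msh_{q(Z)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:formal}(1) and (2), reduction gives a $\cC$-linear map
$\msh_A|_Z\to\msh_{q(Z)}$. Both sides are twisted forms of local systems.
It is enough to show, locally, that rank one is preserved.

Locally $A$ is the pullback along $a$ of a Legendrian
$A_0\subset J^1(M\times N)$. Its tangent space is a Lagrangian relation
$\alpha\subset V_Y\oplus V_P$ between the two contact planes. Let
$\beta\subset V_P$ be the tangent space of $N$. Transversality says that
$\alpha\cap(0\oplus\beta)=0$.

We are free to choose the vertical Lagrangians $\ell_Y,\ell_P$ of the
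charts at the given point. Take $\ell_P$ to meet $\beta$ and
$\alpha\cap V_P$ trivially. Then take $\ell_Y$ transverse to the Lagrangians
$\alpha\circ\ell_P$ and $\alpha\circ\beta$. Now
$\alpha\cap(\ell_Y\oplus\ell_P)=0$, so $A_0$ is the $1$-jet of a function
$\phi(x,y)$. Also $\alpha\cap(\ell_Y\oplus\beta)=0$, so $\phi$ has
nondegenerate Hessian in $y$. By the Morse lemma with parameters,
$\phi=\psi(x)+\sum\pm z_i^2$ in suitable fiber coordinates $z$.

Let $G=1_{\{w\ge\phi,\ |z|\le\epsilon\}}$, so that $a^*G$ has rank one
along $A$. The boundary $|z|=\epsilon$ contributes intersections with
$Y\times B$ only at $u=\psi\pm\epsilon^2$. Near $u=\psi$, the reduction is
therefore $p_{0!}G$. Its stalks are the cochains on
$\{\sum\pm z_i^2\le u-\psi,\ |z|\le\epsilon\}$. This set gains one cell as
$u$ crosses $\psi$, so the reduction has rank one.
\end{proof}

\subsection{Noncompact intersections}
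This subsection is needed only for stops and for nonproper compositions.
We keep the charts above. The hypothesis below says that $B$ can be pushed
off $\supp H$ beyond any large radius $R$.

\begin{proposition}\label{prop:noncompact}
Let $\rho:N\to\R$ be continuous, and let $C\subset N$ be closed, with each
$C_R=C\cap\{\rho\le R\}$ compact. Let $f_R(y)\ge0$ be a smooth function of
$(y,R)$, defined near the set $\{\rho(y)\le R,\ R>R_0\}$, zero on that set,
and nonincreasing in $R$. If $\supp H$ meets $Y\times B_{f_R}$ only over
$C_R$, for every $R>R_0$, then $H/D$ exists.
\end{proposition}

\begin{proof}
Each $H/D_{f_R}$ exists by Theorem \ref{thm:exist}. The sheaf
$\cA_R=\mhom(H,E\boxtimes D_{f_R})$ is supported over $C_R$. For $R_1<R_2$,
the restriction maps near $C_{R_1}$ give
\[
\mhom(H,E\boxtimes D)\to\cA_{R_2}\to\cA_{R_1},
\]
and both arrows are invertible over $\{\rho<R_1\}$. Hence
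$\langle H,D\rangle=\lim_R\langle H,D_{f_R}\rangle$, and likewise for
$K\boxtimes H$. So it suffices to show that
$H/D_{f_{R_1}}\to H/D_{f_{R_2}}$ is invertible. Equivalently, we need
$\langle H,Q\rangle=0$ for $Q=\fib(D_{f_{R_2}}\to D_{f_{R_1}})$.

We may assume that $R_1,R_2$ lie in a short open interval $J$. After
shrinking $N$, all $f_R$ with $R\in J$ are defined on $N$, and the $C_R$
lie in one compact subset. Let
\[
b:N\times\R\times J\to N\times\R,\qquad b(y,v,R)=(y,v+f_R(y)).
\]
This is a diffeomorphism followed by a projection, so $b^*H$ is a
microsheaf near $(Y\times T^*J)\times B$. It satisfies Formula
\eqref{eq:balanced}. Its support meets $(Y\times T^*J)\times B$ only at
points with $y\in C_R$, where the covector along $J$ is
$h_P\,\partial_Rf_R(y)=0$. By Theorem \ref{thm:exist} and (M3), we get
$b^*H/D=I\boxtimes1_J$ for some $I$.

Put $S=1_{(R_1,R_2]}$. The set $\{R\in[R_1,R_2]\mid f_R(y)\le v\}$ is a
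closed interval if $v\ge f_{R_2}(y)$, and is empty otherwise. Thus
$b_*(D\boxtimes1_{[R_1,R_2]})=D_{f_{R_2}}$, and $b_*(D\boxtimes S)=Q$.
Apply Formula \eqref{eq:adj} to $b$, locally where $H$ is a sheaf. Then use
the universal property of $b^*H/D$, and Formula \eqref{eq:adj} again:
\begin{align*}
\langle H,Q\rangle(E)&=q_*\mhom(b^*H,E\boxtimes S\boxtimes D)\\
&=q_*\mhom(I\boxtimes1_J,E\boxtimes S)
=\mhom(I,E\otimes\Gamma(J,S)).
\end{align*}
This vanishes because $\Gamma(J,S)=0$.
\end{proof}

\section{Composition of quantized correspondences}

\subsection{Kernels and associativity}\label{sec:kernels}
Let $\widehat W=W\times T^*_{>0}\R$, with coordinates $(x,u,h)$ and
Liouville form $\lambda+h\,du$. This is a cone. By definition, microsheaves
on $W$ are microsheaves on $\widehat W$ supported in $\{u=0\}$.

The three rows of Theorem \ref{thm:main} concern microsheaves on
$W_i^-\times W_j\times T$, where $T$ is respectively $T^*_{>0}\R$, $T^*\R$,
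or a point. We have
\[
h_j\,du_j-h_i\,du_i=h_j\,d(u_j-u_i)+(h_j-h_i)\,du_i.
\]
So (M3) identifies these microsheaves with those on
$\widehat W_i^-\times\widehat W_j\times T$ supported in
$\{u_i=u_j,\ h_i=h_j\}$. We call the latter \emph{kernels}.

Opposite Maslov data cancel along the diagonal
$\Delta\subset\widehat W\times\widehat W^-$, which therefore carries a rank
one microsheaf; see \cite{CKNS}. Fix one, $\delta_W$, for each $W$. For
$W=T^*M$ we take the dualizing sheaf of the diagonal of $M\times\R$.

In the upper two rows, use the coordinates $t=t_{12}+t_{23}$ and
$s=(t_{12}-t_{23})/2$. The dual coordinates are
$\tau=(\tau_{12}+\tau_{23})/2$ and $\sigma=\tau_{12}-\tau_{23}$. Put
\[
Y=\widehat W_1^-\times\widehat W_3\times T,\quad
P=\widehat W_2\times\widehat W_2^-\times T^*\R_s,\quad
B=\Delta\times0_\R,\quad D=\delta_{W_2}\boxtimes\omega_\R.
\]
In the bottom row, omit the factors belonging to $s$. In all three rows,
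$F_{12}\boxtimes F_{23}$ is defined near $Y\times B$. It satisfies Formula
\eqref{eq:balanced} with $h_Y=h_1$ and $h_P=h_2$.

\begin{definition}
The \emph{composite} of two kernels is
$F_{23}\circ F_{12}=(F_{12}\boxtimes F_{23})/D$, when this exists.
\end{definition}

By Lemma \ref{lem:formal}(1), the composite is again a kernel, supported in
the closure of the composition of the supports.

\begin{proposition}\label{prop:assoc}
Composition is coherently associative wherever it is defined.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:formal}(2) and (3), every bracketing of
$F_{k-1,k}\circ\dots\circ F_{12}$ corepresents
\[
E\longmapsto\Hom(F_{12}\boxtimes\dots\boxtimes F_{k-1,k},\
\mathrm{add}^!E\boxtimes\delta_{W_2}\boxtimes\dots\boxtimes
\delta_{W_{k-1}}).
\]
Here $\mathrm{add}:\R^{k-1}\to\R$ is the sum, and is omitted in the bottom
row. The space of corepresenting objects is contractible.
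\end{proof}

\subsection{Composition commutes with quantization}

\begin{theorem}\label{thm:squares}
Let $F_{12}\in\cQ(L_{12})$ and $F_{23}\in\cQ(L_{23})$, and suppose that
$F_{13}=F_{23}\circ F_{12}$ exists. Then $F_{13}\in\cQ(L_{13})$, the other
two composites exist, and there are natural isomorphisms
\[
F_{13}^+\simeq F_{23}^+\circ F_{12}^+,\qquad
F_{13}^\infty\simeq F_{23}^\infty\circ F_{12}^\infty.
\]
\end{theorem}

\begin{proof}
Choose $c$ with $|t|<c$ on $L_{12}$ and $L_{23}$. By (M3), each of
$F_{12},F_{23}$ vanishes for $t<-c$ and is constant in $t$ for $t>c$. Put
$H=F_{12}\boxtimes F_{23}$.

\emph{The upper square.} On $Y\times B$ we have $\sigma=0$, that is,
$\tau_{12}=\tau_{23}=\tau$. So near the part of $Y\times B$ with $\tau>0$,
we have $H=F_{12}^+\boxtimes F_{23}^+$. The first isomorphism follows by
locality.

\emph{The support.} For the same reason, $F_{13}$ is supported in
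$\{\tau=0\}\cup\Cone(L_{13})$. It vanishes for $t<-2c$. The closure of
$\Cone(L_{13})$ meets $\{\tau=0\}$ only over
$\fc_{W_1^-\times W_3,\partial L_{13}}$. Over the complement of that set,
the part of $F_{13}$ on $\{\tau=0\}$ is therefore a direct summand. It is
constant in $t$ by (M3), hence zero. So $F_{13}\in\cQ(L_{13})$.

\emph{The lower square.} Restrict to $t\in J=(2c,\infty)$. If $s<t/2-c$,
then $t_{23}>c$, so $\tau_{23}=0$ and $\sigma\ge0$ on $\supp H$. Likewise
$\sigma\le0$ on $\supp H$ if $s>c-t/2$. Where both inequalities on $s$
hold, $H=F_{12}^\infty\boxtimes F_{23}^\infty\boxtimes1$. Finally, $H=0$
for $|s|>t/2+c$. Proposition \ref{prop:line} gives
\[
H/\omega_\R=F_{12}^\infty\boxtimes F_{23}^\infty\boxtimes1_J.
\]
By Lemma \ref{lem:formal}(3),
\[
F_{13}^\infty\boxtimes1_J=H/(\delta_{W_2}\boxtimes\omega_\R)
=(F_{12}^\infty\boxtimes F_{23}^\infty\boxtimes1_J)/\delta_{W_2}.
\]
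Testing against objects $E\boxtimes1_J$ and using (M3), we cancel $1_J$.
This is the second isomorphism.
\end{proof}

\subsection{Existence of composites}
Fix a contact form on $\partial W_2$. Let $r$ be the corresponding radial
coordinate, extended by zero on the core. Its Hamiltonian flow $\varphi^a$
on $\{r>0\}$ is the Reeb flow.

\begin{definition}\label{def:chords}
Closed conic sets $\fc_{12}\subset W_1^-\times W_2$ and
$\fc_{23}\subset W_2^-\times W_3$ have \emph{short chords at infinity} if
there are sequences
\[
(x_1^n,x_2^n)\in\fc_{12},\qquad(\varphi^{a_n}x_2^n,x_3^n)\in\fc_{23},
\]
with $(x_1^n,x_3^n)$ in a compact set, $r(x_2^n)\to\infty$, and
$0\ne a_n\to0$.
\end{definition}

\begin{lemma}\label{lem:chords}
If $L_{12}\times_{W_2}L_{23}$ is proper over $W_1\times W_3$, the sets in
Formula \eqref{eq:cores} have no short chords at infinity. Adding stops as
in Theorem \ref{thm:main}(3) creates none.
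\end{lemma}

\begin{proof}
Given such sequences, apply the backward Liouville flow until $r(x_2^n)=1$,
and pass to a limit. We obtain $(c_1,y)\in\fc_{12}$ and
$(y,c_3)\in\fc_{23}$, with $r(y)=1$ and $c_i\in\fc_{W_i}$. Without stops,
the forward trajectory of $(c_1,y,c_3)$ eventually lifts to
$L_{12}\times_{W_2}L_{23}$. It escapes to infinity over the compact set
$\fc_{W_1}\times\fc_{W_3}$, which contradicts properness.

With stops, we may assume that each sequence stays in the product piece or
stays in $\Cone(\partial L_{ij})$. If both stay in the product pieces, we
get arbitrarily short chords of $\Lambda_2$. If exactly one does, then
$y\in\Lambda_2$. The limit of the other sequence then lies in both pieces,
against the disjointness at infinity.
\end{proof}

\begin{proposition}\label{prop:composable}
If $\fc_{12}$ and $\fc_{23}$ have no short chords at infinity, then
composites exist in all three rows.
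\end{proposition}

\begin{proof}
Let $H=F_{12}\boxtimes F_{23}$. Shrink $Y$ to be relatively compact modulo
dilation, and normalize $h_1=1$. Put $\rho=r(x_2)/h_2$, a function on $P$
of degree zero. Let $C\subset N$ be the closure of the projection of
$\supp H\cap(Y\times B)$. On $C$ the coordinate $u_2=u_1$ is bounded. So is
$s$, since $t_{12}$ and $t_{23}$ are bounded below and their sum is
bounded. Hence each $C\cap\{\rho\le R\}$ is compact. If $C$ itself is
compact, Theorem \ref{thm:exist} already applies.

In general, choose a smooth function $g$ which vanishes on $(-\infty,0]$
and has $0<g'<\epsilon$ elsewhere. Let $B^R$ be the image of $B$ under the
time one flow of the Hamiltonian $h_2\,g(\rho-R)$. This flow moves $x_2$ by
the Reeb flow for time $\pm g'(\rho-R)$ and translates $u_2$. It fixes
$\rho$ and all the other coordinates.

Consider a point of $\supp H\cap(Y\times B^R)$ with $\rho>R$. In the upper
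two rows, $\tau_{12}=\tau_{23}=\tau$ is bounded. Since $L_{12}$ and
$L_{23}$ are eventually conic, for large $R$ the point projects to
$\fc_{12}\times\fc_{23}$, as it does in the bottom row. It thus gives a
chord of length in $(0,\epsilon)$ at radius greater than $R$. By
hypothesis, there are no such points if $\epsilon$ is small and $R$ is
large.

The Lagrangian $B^R$ agrees with $B$ to infinite order along
$\{\rho\le R\}$. Near that set it is therefore $B_{f_R}$, for a smooth
family $f_R$ vanishing on the set. The Hamiltonians for different $R$
commute. With the sign convention in which $h_P$ increases $v$, the
Hamilton--Jacobi equation reads
$\partial_Rf_R=-g'(\rho-R)|_{B_{f_R}}\le0$. In particular $f_R\ge0$. Now
Proposition \ref{prop:noncompact} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The functors exist by Proposition \ref{prop:composable} and are associative
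by Proposition \ref{prop:assoc}. The diagram commutes by Theorem
\ref{thm:squares}. Lemma \ref{lem:chords} gives the assertion on proper
compositions, and also (3).

For (2), let $A$ be the product of the conic Lagrangians which support the
two kernels. The submanifold $Y\times B$ is cut out by equating the two
copies of each of $x_2,u_2,h_2,\tau$. On $A$, the differences in the last
three can be varied freely. So $A$ is transverse to $Y\times B$ exactly
when $L_{12}\times L_{23}$ is transverse to the diagonal of $W_2$. Apply
Proposition \ref{prop:transverse}.

For (1), composition is exact and $\cC$-linear by Lemma
\ref{lem:formal}(2). It remains to treat direct sums. Presentability is
obtained in \cite[Section 5]{LNS} from antimicrolocalization
\cite[Section 7]{NS}, \cite[Section 4]{KL}: a sufficiently Legendrian set
$S$ has a basis of open sets $\Omega$ for which microlocalization
$\Sh_{S'}(M)\to\msh_S(\Omega)$ is an equivalence. Here $S'$ is a closed
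conic set which does not depend on the coefficients. We use this result
only here, through the following consequence. For any set $\mathcal I$, a
family of objects of $\msh_S$ indexed by $\mathcal I$ is the same as one
object with coefficients in $\cC^{\mathcal I}$.

Let $\Theta:\cC^{\mathcal I}\to\cC$ be the direct sum or a projection. Its
right adjoint $\Theta^R$ is the diagonal or the inclusion of a factor. Both
$\Theta$ and $\Theta^R$ act on sheaves without enlarging microsupports.
They therefore act as adjoints on microsheaves, and they commute with
external product by a microsheaf with coefficients in $\cC$. Hence
\[
\Hom(\Theta(H/D),E)=\Hom(H,\Theta^RE\boxtimes D)
=\Hom(\Theta H,E\boxtimes D).
\]
Apply this to the external product of a family of kernels with a fixed
kernel. The projections show that its reduction is the family of
composites. The direct sum then shows that composition preserves sums in
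each variable. \qed

\appendix

\section{Cotangent bundles}

\subsection{Comparison with sheaf kernels}
Let $W_i=T^*M_i$ with $M_i$ closed. The lower two rows then consist of
sheaves on $M_i\times M_j\times\R$ and on $M_i\times M_j$.

\begin{proposition}\label{prop:sheaves}
If $L_{12}\times_{W_2}L_{23}$ is proper over $W_1\times W_3$, then the
bottom composite is $\pi_{13!}(\pi_{12}^*F_{12}\otimes\pi_{23}^*F_{23})$.
The middle composite is given by the same formula, with convolution in $t$.
\end{proposition}

\begin{proof}
Here $E\boxtimes D=i_*\pi^!E$, where $i$ is the inclusion of the middle
diagonal and $\pi$ forgets the middle variables. By the proof of Lemma
\ref{lem:chords}, $i$ is noncharacteristic for $H=F_{12}\boxtimes F_{23}$.
In that case $\mhom(i^*H,G)$ is the direct image of $\mhom(H,i_*G)$ under
restriction of covectors \cite[Section 6.7]{KS}. The map $\pi$ is proper on
the support of $i^*H$, so Formula \eqref{eq:adj} gives $H/D=\pi_!i^*H$.
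\end{proof}

\subsection{The two corrections}
For cotangent bundles, the functors of \cite{LNS} are given by the same
formulas \cite[Example 10.1.8]{LNS}. The following examples use conic
subanalytic Legendrians, which satisfy the hypotheses stated there.

\begin{example}\label{ex:tangent}
Let $M_1$ be a point, $M_2$ a two-torus, and $M_3\subset M_2$ a linear
circle. Let $\gamma\subset M_2$ be a closed analytic curve which meets
$M_3$ at one point $m$, tangentially. Take
$L_{12}=(0_{M_2}\cup T^*_\gamma M_2)\times0$. Let $L_{23}$ be the conormal
of the graph $\Gamma$ of the inclusion, also at $t=0$. Then
$L_{13}=0_{M_3}\times0$ and $\fc_{13}=0_{M_3}$. But the sheaf composite of
$1_\gamma$ and $1_\Gamma$ is the skyscraper $1_m$, which is not locally
constant. So some condition at infinity is needed. The estimate in
\cite[Lemma 7.1.2]{LNS} fails here, because the middle covectors in its
proof need not converge.
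\end{example}

\begin{example}\label{ex:product}
Let $M_2$ be a point, let $M_1$ and $M_3$ be circles, and take
$L_{12}=T^*_{m_1}M_1\times0$ and $L_{23}=T^*_{m_3}M_3\times0$. The
composition is embedded, and $\fc_{W_1^-\times W_3,\partial L_{13}}$ is the
union of the zero section and one fiber. The composite of $1_{M_1}$ and
$1_{m_3}$ is $1_{M_1\times m_3}$, whose microsupport is not in that union.
So the last term in Formula \eqref{eq:cores} is needed.
\end{example}

\begin{thebibliography}{99}

\bibitem{BN} M. B\"okstedt and A. Neeman, \emph{Homotopy limits in
triangulated categories}, Compositio Math. \textbf{86} (1993).

\bibitem{CKNS} L. C\^ot\'e, C. Kuo, D. Nadler and V. Shende, \emph{The
microlocal Riemann--Hilbert correspondence for complex contact manifolds},
arXiv:2406.16222.

\bibitem{GKLW} S. Ganatra, C. Kuo, W. Li and H. Wu, \emph{Functors from
Lagrangian correspondences for wrapped sheaf categories}, arXiv:2611.07466.

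\bibitem{G} S. Guillermou, \emph{Sheaves and symplectic geometry of
cotangent bundles}, Ast\'erisque \textbf{440} (2023).

\bibitem{GV} S. Guillermou and C. Viterbo, \emph{The singular support of
sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. \textbf{34} (2024).

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem{KSIW} M. Kashiwara, P. Schapira, F. Ivorra and I. Waschkies,
\emph{Microlocalization of ind-sheaves}, arXiv:math/0407371.

\bibitem{KL} C. Kuo and W. Li, \emph{Spherical adjunction and Serre functor
from microlocalization}, arXiv:2210.06643.

\bibitem{LNS} W. Li, D. Nadler and V. Shende, \emph{Microsheaf composition
of Lagrangian correspondences}, arXiv:2511.19814.

\bibitem{NS} D. Nadler and V. Shende, \emph{Sheaf quantization in Weinstein
symplectic manifolds}, arXiv:2007.10154.

\bibitem{RS} M. Robalo and P. Schapira, \emph{A lemma for microlocal sheaf
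theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci.
\textbf{54} (2018).

\bibitem{S} V. Shende, \emph{Microlocal category for Weinstein manifolds
via h-principle}, arXiv:1707.07663.

\bibitem{T} D. Tamarkin, \emph{Microlocal condition for
non-displaceability}, arXiv:0809.1584.

\end{thebibliography}

\end{document}
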